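\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Nor}{\mathsf{Nor}}
\newcommand{\sNor}{\mathsf{sNor}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
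\newcommand{\wM}{\widetilde{M}}
\newcommand{\wA}{\widetilde{A}}

\title[Weak compactness without a trace]{Weak compactness without a trace and strong solidity of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $\sigma$-finite biexact von Neumann algebra with the W$^\ast$-CBAP is stably strongly solid. There is no restriction on the type or on the Cowling--Haagerup constant. The same conclusion holds for $L_\infty(\bG)$ with the W$^\ast$-CBAP whenever the compact quantum group $\bG$, Kac or not, has an immediately $L_2$-compact quantum Markov semi-group of central multipliers with weakly coarse gradient bimodule. This solves a problem of Caspers. It also answers the question of Boutonnet, Houdayer and Vaes on stable strong solidity for weakly amenable bi-exact groups. The main tool is a version of Ozawa's weak compactness theorem that needs no trace.
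\end{abstract}

\maketitle

Ozawa and Popa \cite{OP} discovered that in a free group factor the normalizer of a diffuse amenable subalgebra generates an amenable algebra. This property is called strong solidity. Their proof, like most later ones, has two inputs. An approximation property makes the action of the normalizer \emph{weakly compact}. A deformation, a derivation or an Akemann--Ostrand type property then turns weak compactness into amenability.

For finite von Neumann algebras the first input is well understood. The original argument needs the W$^\ast$-CCAP, that is, Cowling--Haagerup constant $1$, but Ozawa \cite{Oz12} showed that the W$^\ast$-CBAP with any constant suffices. This led to strong solidity for hyperbolic groups \cite{CS}, \cite{PV2} and for free quantum groups of Kac type \cite{Iso15}. Ding and Peterson \cite{DP} obtained it for all \emph{finite} biexact von Neumann algebras with the W$^\ast$-CBAP.

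Without a trace less is known. Boutonnet, Houdayer and Vaes \cite{BHV} found the first strongly solid type III factors by proving weak compactness for \emph{stable} normalizers. Their proof needs the W$^\ast$-CCAP. In \cite[Section 3.4]{BHV} they ask whether weak amenability is enough, and note that they could not adapt the method of \cite{Oz12}. The same restriction appears in \cite[Theorem G]{BDV} and \cite{Cas1}. Isono's recent theorem on $q$-Araki--Woods factors \cite{Iso26} also rests on the weak compactness of \cite{BHV}.

\vspace{0.3cm}

For compact quantum groups the gap is visible in the work of Caspers \cite{Cas2}, which is our starting point. He considers quantum Markov semi-groups (QMS's) of central multipliers that are immediately $L_2$-compact and `approximately linear with almost commuting intertwiners'. Given such a QMS on $\bG$, he proves that $L_\infty(\bG)$ is strongly solid in two cases:
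\begin{itemize}
\item $\bG$ is of Kac type and $L_\infty(\bG)$ has the W$^\ast$-CBAP \cite[Theorem 0.2]{Cas2};
\item $L_\infty(\bG)$ is solid and has the W$^\ast$-CCAP \cite[Corollary 3.6]{Cas2}.
\end{itemize}
Solidity is now known to be automatic, by Kumar and Wirth \cite{KW}. Whether the W$^\ast$-CBAP suffices outside the Kac case is stated as an open problem before \cite[Theorem 5.7]{Cas2}. We show that it does, under a weaker assumption on the QMS and with a stronger conclusion.

\begin{thm}\label{Thm=IntroQG}
Let $\bG$ be any compact quantum group such that $L_\infty(\bG)$ has the W$^\ast$-CBAP. Assume that $\bG$ has an immediately $L_2$-compact QMS of central multipliers whose gradient bimodule is weakly contained in the coarse bimodule. Then $L_\infty(\bG)$ is stably strongly solid.
\end{thm}

The assumption on the gradient bimodule holds for every immediately gradient-$\cS_2$ QMS, and hence for the QMS's of \cite{Cas2}. The multiplicity freeness assumed in \cite{Cas2} is not needed. Our method also applies when there is no QMS at all.

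\begin{thm}\label{Thm=IntroBiexact}
Every $\sigma$-finite biexact von Neumann algebra with the W$^\ast$-CBAP is stably strongly solid.
\end{thm}

By \cite{DP} this covers all $\sigma$-finite algebras with the W$^\ast$-CBAP and the Akemann--Ostrand property AO$^+$. The W$^\ast$-CBAP cannot be omitted, since the group factor of $\mathbb{Z}^2 \rtimes SL_2(\mathbb{Z})$ is biexact \cite{Oz09} and has a Cartan subalgebra. Both theorems follow from Theorem \ref{Thm=Main}, through a property that we call injectivity at infinity:
\[
\left.
\begin{array}{r}
\text{gradient coarse, $L_2$-compact QMS}\\
\text{or biexactness}
\end{array}\right\}
\Longrightarrow
\begin{array}{c}\text{injective}\\ \text{at infinity}\end{array}
\overset{\text{W$^\ast$-CBAP}}{\Longrightarrow}
\begin{array}{c}\text{stably}\\ \text{strongly solid.}\end{array}
\]
Along the way we remove the Kac assumption from \cite[Theorem 0.3]{Cas2}, and also the growth condition of \cite[Theorem 6.4]{Cas2}.

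\begin{thm}\label{Thm=IntroAO}
Let $\bG$ be a compact quantum group with a QMS as in Theorem \ref{Thm=IntroQG}. If $C_r(\bG)$ is locally reflexive, then $L_\infty(\bG)$ satisfies AO$^+$.
\end{thm}

We single out three families of examples.

\begin{thm}\label{Thm=IntroExample}
The following von Neumann algebras are stably strongly solid.
\begin{enumerate}
\item $\mathcal{L}(\Gamma)$ for every countable weakly amenable bi-exact group $\Gamma$, in particular for every hyperbolic group.
\item $L_\infty(\bG \wr_\ast S_N^+)$, $N \geq 5$, provided that this algebra has the W$^\ast$-CBAP and that $\bG$ is multiplicity free and has an immediately $L_2$-compact QMS of central multipliers that is approximately linear with almost commuting intertwiners.
\item $L_\infty(\widehat{\Gamma} \ast SU_q(2))$ for $\Gamma$ hyperbolic and $q = p^{-1/2}$ with $p$ prime.
\end{enumerate}
\end{thm}

Item (1) answers the question of \cite{BHV} for group von Neumann algebras. We do not treat its relative version for crossed products \cite[Theorem 3.11]{BHV}. Item (2) is the precise problem posed in \cite{Cas2}. If $\Gamma$ is a cocompact lattice in $Sp(n,1)$, $n \geq 2$, then (3) gives type III factors with Cowling--Haagerup constant at least $2n-1$ and without the Haagerup property. To our knowledge these are the first strongly solid type III factors that fail the W$^\ast$-CCAP.

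\vspace{0.3cm}

The idea of minimizing a factorization norm and applying the parallelogram law is Ozawa's \cite{Oz12}; see also \cite[Section 5]{PV1}. There the minimized quantity is a number, and the trace makes it invariant under the normalizer. Our new step is to minimize an element of the \emph{centre} of the amenable subalgebra. Competitors can be patched along central projections, so there is a least value, and a least value is invariant even if the centre has no invariant measure.

Combining weak compactness with a small-at-infinity boundary follows \cite{BC}, \cite{DKEP} and \cite{DP}. Our treatment of QMS's is modelled on the Riesz transforms of \cite{CIW} and \cite{Cas2}, which we replace by a Littlewood--Paley square function. We use resolvents, as in \cite{Pet}, to avoid local reflexivity.

\vspace{0.3cm}

\noindent {\it Structure.} Section \ref{Sect=Prelim} fixes notation and defines injectivity at infinity. Section \ref{Sect=WC} proves weak compactness, and Section \ref{Sect=Solid} deduces Theorem \ref{Thm=IntroBiexact}. Section \ref{Sect=QMS} treats QMS's and proves Theorems \ref{Thm=IntroQG} and \ref{Thm=IntroAO}. The examples are in Section \ref{Sect=Examples}.

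\section{Preliminaries}\label{Sect=Prelim}

Inner products are linear in the first variable. The von Neumann algebras called $M$, $N$, $P$ and $A$ are $\sigma$-finite. An inclusion is \emph{with expectation} if it has a faithful normal conditional expectation. Our general references are \cite{Tak} and \cite{Bla}.

\subsection{Amenability, approximation and normalizers}
Amenable means injective. We use two standard properties of an amenable $A$; see \cite{Con76}, \cite{EL} and \cite[Chapter IV]{Bla}.
\begin{itemize}
\item[(A1)] Commuting normal representations of $P$ and $A^{\op}$ extend to a representation of $P \otimes_{\min} A^{\op}$.
\item[(A2)] If $A$ acts normally on $K$ and $T \in B(K)$, then the $\sigma$-weakly closed convex hull of $\{uTu^\ast \mid u \in A \text{ unitary}\}$ meets $A'$.
\end{itemize}
Property (A2) characterizes amenability. It follows that two commuting amenable algebras generate an amenable algebra.

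The algebra $M$ has the \emph{W$^\ast$-CBAP} if some net of normal finite rank maps $M \to M$ with uniformly bounded cb-norms converges to the identity pointwise $\sigma$-weakly. This property passes to $M \ovt B(\ell_2)$ and to subalgebras with expectation.

For $A \subseteq M$ let $\Nor_M(A)$ be the group of unitaries normalizing $A$, and let
\[
\sNor_M(A) = \{ x \in M \mid xAx^\ast \subseteq A, \ x^\ast A x \subseteq A \}.
\]
\begin{dfn}[\cite{BHV}]
$M$ is \emph{stably strongly solid} if $\sNor_M(A)''$ is amenable for every diffuse amenable $A \subseteq M$ with expectation.
\end{dfn}
Strong solidity is the weaker property in which $\sNor$ is replaced by $\Nor$. By \cite[Lemma 3.4]{BHV},
\begin{equation}\label{Eqn=Stable}
\sNor_M(A)'' \ovt B(\ell_2) = \Nor_{M \ovt B(\ell_2)}(A \ovt B(\ell_2))''.
\end{equation}

A diffuse $A$ has a faithful normal state $\varphi_A$ with diffuse centralizer \cite[Lemma 2.1]{HU}. This centralizer contains a \emph{Haar unitary} $v$, meaning that $\varphi_A(v^k)=0$ for $k \neq 0$. Then $v^k \to 0$ $\sigma$-weakly as $|k| \to \infty$.

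\subsection{Standard forms and ultrapowers}\label{Sect=Ultra}
We write $L_2(M)$ for the standard form \cite{Haa} and $J$ for its conjugation. We put $\xi y = \rho(y)\xi = Jy^\ast J \xi$. The vector in the positive cone representing $\psi \in M_\ast^+$ is $\psi^{1/2}$. The canonical implementation of an automorphism $\beta$ sends $\psi^{1/2}$ to $(\psi \circ \beta^{-1})^{1/2}$. A faithful normal conditional expectation $E$ onto a subalgebra gives an isometric inclusion of standard forms, $\psi^{1/2} \mapsto (\psi \circ E)^{1/2}$. It intertwines the conjugations and the left and right actions of the subalgebra.

Let $\cN$ be a von Neumann algebra and $\cU$ an ultrafilter on some set. Bounded families $(x_i)$ in $\cN$ act on the Hilbert space ultrapower $L_2(\cN)_\cU$. They form a $\ast$-algebra whose $\sigma$-weak closure is denoted by $\cN_\cU$. We use Raynaud's theorem (\cite{Ray}; see also \cite[Section 3]{AH}):
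\begin{itemize}
\item the predual of $\cN_\cU$ is the Banach space ultrapower $(\cN_\ast)_\cU$;
\item $\cN_\cU$ is in standard form on $L_2(\cN)_\cU$, with the ultrapower conjugation and the ultrapower cone.
\end{itemize}
Hence an automorphism of $\cN$ extends to $\cN_\cU$, and the extension is canonically implemented by the ultrapower of the original canonical implementation. We view $\cN$ inside $\cN_\cU$ as the constant families. This inclusion need not be normal.

\subsection{Injectivity at infinity}
A state or a ucp (unital completely positive) map on $B(L_2(M))$ \emph{lives at infinity} if it vanishes on the compact operators and is normal on $M$ and on $M'$. Let $\cK(M)$ be the common kernel of all states living at infinity. By polarization, every ucp map living at infinity vanishes on $\cK(M)$. Define the operator system
\[
\sS(M) = \{ T \in B(L_2(M)) \mid [T,y] \in \cK(M) \text{ for all } y \in M' \}.
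\]
It contains $M$ and the compact operators. For every state $\omega$ we have
\[
|\omega([T,y])| \leq \Vert T \Vert \left(\omega(y^\ast y)^{1/2} + \omega(yy^\ast)^{1/2}\right).
\]
So by Kaplansky's theorem it suffices to test membership of $\sS(M)$ on a $\sigma$-weakly dense $\ast$-subalgebra of $M'$.

\begin{dfn}
$M$ is \emph{injective at infinity} if there is a net of ucp maps $\theta_i: B(L_2(M)) \to \sS(M)$ such that $\omega(\theta_i(x)) \to \omega(x)$ for all $x \in M$ and all states $\omega$ living at infinity.
\end{dfn}

This is a weak form of the biexactness of \cite{DP}, which we now recall. The $M$-topology on $B(L_2(M))$ is defined by the seminorms
\[
T \mapsto \inf \{ \psi(a^\ast a)^{1/2} \Vert T_0 \Vert \psi(b^\ast b)^{1/2} \mid T = a^\ast T_0 b, \ a, b \in M \}, \qquad \psi \in M_\ast^+.
\]
The $M'$-topology is defined likewise. The operator system $\mathbb{S}(M)$ consists of the operators whose commutators with $M'$ lie in the closure of the compact operators under these two topologies. $M$ is \emph{biexact} if there are ucp maps $\phi_i: M \to M_{n_i}(\mathbb{C})$ and $\psi_i: M_{n_i}(\mathbb{C}) \to \mathbb{S}(M)$ with $\psi_i \phi_i(x) \to x$ in the $M$-topology for all $x \in M$.

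\begin{lem}\label{Lem=Biexact}
A biexact von Neumann algebra is injective at infinity.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, a state living at infinity is continuous for both topologies. Hence $\mathbb{S}(M) \subseteq \sS(M)$. Extend $\phi_i$ to $B(L_2(M))$ by Arveson's theorem and put $\theta_i = \psi_i \phi_i$.
\end{proof}

\begin{lem}\label{Lem=Extend}
Let $M$ be injective at infinity and let $\Xi: B(L_2(M)) \to B(K)$ live at infinity. Suppose that $\Xi(\sS(M))$ lies in a von Neumann algebra $N \subseteq B(K)$. Then $\Xi|_M$ extends to a ucp map $B(L_2(M)) \to N$.
\end{lem}
\begin{proof}
Take a point-$\sigma$-weak cluster point of the net $\Xi \circ \theta_i$.
\end{proof}

The next lemma is Ozawa's solidity argument \cite{Oz04} in this language.

\begin{lem}\label{Lem=Solid}
If $M$ is injective at infinity and $A \subseteq M$ is diffuse with expectation $E$, then $A' \cap M$ is amenable.
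\end{lem}
\begin{proof}
Let $v$ be a Haar unitary in the centralizer of a faithful normal state $\varphi_A$ on $A$, and put $\varphi = \varphi_A \circ E$. Let $\Xi(T)$ be the $\sigma$-weak limit of $v^k T v^{-k}$ along a free ultrafilter on $\mathbb{N}$. Then $\Xi$ is $M'$-bimodular and kills the compact operators. It maps $M$ into $M$ and preserves $\varphi$, so it is normal on $M$. Thus $\Xi$ lives at infinity, and $\Xi(\sS(M))$ commutes with $M'$.

Lemma \ref{Lem=Extend} now gives a ucp map $B(L_2(M)) \to M$ that fixes $A' \cap M$. This subalgebra is $\sigma^\varphi$-invariant, so we may compose with a conditional expectation onto it.
\end{proof}

\begin{lem}\label{Lem=Amplify}
Let $F = B(\ell_2)$ and $\wM = M \ovt F$, acting on $L_2(M) \otimes L_2(F)$. If $\Xi$ lives at infinity for $\wM$, then $T \mapsto \Xi(T \otimes 1)$ lives at infinity for $M$. Moreover $\sS(M) \otimes 1 \subseteq \sS(\wM)$.
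\end{lem}
\begin{proof}
It suffices to consider a state $\omega$ living at infinity for $\wM$. Take finite rank projections $p_n \nearrow 1$ in $F$. Then $f_n = p_n J p_n J$ has finite rank on $L_2(F)$, and $1 - f_n \leq (1-p_n) + J(1-p_n)J$. So for compact $k \geq 0$,
\[
\omega(k \otimes 1) = \omega(k \otimes (1-f_n)) \leq \Vert k \Vert \, \omega(1 \otimes (1-f_n)) \to 0.
\]
This proves the first claim.

For $0 \leq y_2 \leq 1$ in $F'$, the positive functional $\omega(\,\cdot \otimes y_2)$ is dominated by $\omega(\,\cdot \otimes 1)$. It is therefore a multiple of a state living at infinity. Hence $\omega([T \otimes 1, y_1 \otimes y_2]) = 0$ for $T \in \sS(M)$ and $y_1 \in M'$. The elements $y_1 \otimes y_2$ span a dense $\ast$-subalgebra of $\wM'$.
\end{proof}

\subsection{Compact quantum groups and quantum Markov semi-groups}\label{Sect=PrelimQMS}
Let $\bG$ be a compact quantum group with Haar state $\varphi$ and GNS vector $\Omega \in L_2(\bG)$. Put $M = L_\infty(\bG)$, and let $\cA = \Pol(\bG)$ be the $\ast$-algebra of matrix coefficients. It is spanned by eigenvectors of the modular group $\sigma$, and $\Omega y = \sigma_{-i/2}(y)\Omega$ for $y \in \cA$.

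As in \cite{Cas2}, a \emph{QMS of central multipliers} is a continuous semi-group $(\Phi_t)_{t \geq 0}$ of normal ucp maps on $M$ with two properties. It satisfies $\varphi(\Phi_t(x)y) = \varphi(x\Phi_t(y))$, and $\Phi_t$ multiplies the coefficients of each irreducible $\alpha$ by a scalar $e^{-t\Delta_\alpha}$, $\Delta_\alpha \geq 0$. The generator $\Delta: \cA \to \cA$ commutes with $\ast$ and with every $\sigma_z$. It satisfies
\begin{equation}\label{Eqn=Symmetric}
\varphi(\Delta(x)y) = \varphi(x\Delta(y)), \qquad \varphi(\Delta(x)) = 0.
\end{equation}
We also write $\Delta$ for the induced positive self-adjoint operator on $L_2(\bG)$. The QMS is \emph{immediately $L_2$-compact} if this operator has compact resolvent. For $a,b,c,x \in \cA$ put
\[
\begin{split}
\Gamma(a,b) &= \tfrac12 \left( \Delta(b)^\ast a + b^\ast \Delta(a) - \Delta(b^\ast a) \right), \\
\Psi^{c,a}(x) &= \Delta(cxa) - \Delta(cx)a - c\Delta(xa) + c\Delta(x)a.
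\end{split}
\]
If the QMS is \emph{immediately gradient-$\cS_2$} \cite[Definition 3.1]{Cas2}, then $x\Omega \mapsto \Phi_t(\Psi^{c,a}(x))\Omega$ is Hilbert--Schmidt for all $t>0$ and $a,c \in \cA$. This is the only part of that definition we use.

The \emph{gradient bimodule} $H_\nabla$ (\cite{CiSa}, \cite[Section 3]{Cas1}) is the separated completion of $\cA \odot L_2(\bG)$ for $\langle a \otimes \xi, b \otimes \eta \rangle = \langle \Gamma(a,b)\xi, \eta \rangle$. It carries commuting $\ast$-actions
\[
x(a \otimes \xi) = xa \otimes \xi - x \otimes a\xi, \qquad (a \otimes \xi)y = a \otimes \xi y, \qquad x \in \cA, \ y \in M.
\]
Expanding the definitions gives
\begin{equation}\label{Eqn=Coefficient}
\langle x(a \otimes \xi), b \otimes \eta \rangle = -\tfrac12 \langle \Psi^{b^\ast,a}(x)\xi, \eta \rangle.
\end{equation}
For $\xi, \eta \in \cA\Omega$ the right side equals $\varphi(xh)$ for some $h \in \cA$, by \eqref{Eqn=Symmetric} and the KMS condition. So the left action extends normally to $M$. The right action is clearly normal. We call the QMS \emph{gradient coarse} \cite{Cas1} if $H_\nabla$ is weakly contained in the coarse bimodule. This means that the two actions extend to $M \otimes_{\min} M^{\op}$. Finally, we put $\partial(a\Omega) = a \otimes \Omega$.

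\section{Weak compactness without a trace}\label{Sect=WC}

We fix the following setting for this section.

\vspace{0.2cm}

\noindent {\bf Assumption.} $P$ has the W$^\ast$-CBAP, and $A \subseteq P$ is amenable with expectation $E$. The relative commutant $Z = A' \cap P$ is contained in $A$. The group $\cG = \Nor_P(A)$ generates $P$.

\vspace{0.2cm}

Put $H = L_2(P)$ and $H_A = L_2(A) \subseteq H$, with orthogonal projection $e_A$. Since $A' \cap P \subseteq A$, the expectation $E$ is unique \cite[Th\'eor\`eme 1.5.5]{Con73}. So $E$ commutes with $\Ad g$, and $gH_A g^\ast = H_A$, for all $g \in \cG$. The subspaces $H_A g = gH_A$ span a dense subspace of $H$. Let
\[
\cB = (P \cup \rho(A))'' = \rho(Z)' \subseteq B(H).
\]
This algebra is of type I, with centre $\rho(Z)$. The unitaries $U_g = JgJ$, $g \in \cG$, commute with $P$ and satisfy $U_g \rho(a) U_g^\ast = \rho(gag^\ast)$. Put
\[
\cN = P \ovt A^{\op}, \qquad \beta_g = \id \otimes (\Ad g)^{\op}.
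\]
By (A1) there is a $\ast$-homomorphism $m: P \otimes_{\min} A^{\op} \to \cB$ with $m(x \otimes a^{\op}) = x\rho(a)$.

\begin{thm}\label{Thm=WC}
There are an ultrafilter $\cU$ and a normal ucp map $\cE: \cN_\cU \to \cB$ that agrees with $m$ on $P \odot A^{\op}$ and satisfies $\cE \circ \beta_g = \Ad U_g \circ \cE$ for all $g \in \cG$.
\end{thm}

We first construct a completely bounded map with these properties. We then make it bimodular, and finally positive.

\subsection{A completely bounded projection}
Let $(\phi_i)$ be a net witnessing the W$^\ast$-CBAP of $P$, and let $\cU$ be a cofinal ultrafilter on its index set. Since $\phi_i$ has finite rank, $\phi_i \otimes \id$ maps $\cN$ into $P \odot A^{\op}$. So $\Theta_i = m \circ (\phi_i \otimes \id)$ is a normal map $\cN \to B(H)$ with $\Vert \Theta_i \Vert_{cb} \leq \Vert \phi_i \Vert_{cb}$. It is bimodular over $A^{\op}$, and it intertwines $\beta_g$ with $\Ad U_g$.

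Let $\Theta_\cU: \cN_\cU \to B(H)$ be the adjoint of the map $B(H)_\ast \ni \psi \mapsto (\psi \circ \Theta_i)_i$. It is normal, and it sends a bounded family $(T_i)$ to $\lim_\cU \Theta_i(T_i)$. By Kaplansky's theorem it is completely bounded. It is again $A^{\op}$-bimodular and equivariant, and it equals $m$ on $P \odot A^{\op}$.

Let $\mathcal{D} \subseteq \cN_\cU$ be the von Neumann algebra generated by $P \odot A^{\op}$. The restriction of $\Theta_\cU$ to $\mathcal{D}$ is a normal $\ast$-homomorphism onto $\cB$. Its support is a $\beta$-invariant central projection $p$ of $\mathcal{D}$. We identify $p\mathcal{D}$ with $\cB$, so that
\[
\cB \subseteq R := p \, \cN_\cU \, p, \qquad \beta_g|_{\cB} = \Ad U_g.
\]
The centre $\rho(Z)$ of $\cB$ is central in $R$, because $1 \otimes Z^{\op}$ is central in $\cN$.

Let $\cC$ be the set of normal completely bounded maps $\Theta: R \to B(H)$ such that
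\begin{itemize}
\item[(C1)] $\Theta(b) = b$ for all $b \in \cB$;
\item[(C2)] $\Theta$ is $\rho(A)$-bimodular;
\item[(C3)] $\Theta \circ \beta_g = \Ad U_g \circ \Theta$ for all $g \in \cG$.
\end{itemize}
We have just seen that $\Theta_\cU|_R \in \cC$. By (C2) every member of $\cC$ takes values in $\rho(Z)' = \cB$. The set $\cC$ is convex. If $\Theta \in \cC$, then $T \mapsto \Theta(T^\ast)^\ast$ is in $\cC$. So is $T \mapsto \Theta(Tu)u^\ast$ for every unitary $u \in P$, since $u$ commutes with $\rho(A)$ and with the $U_g$.

\subsection{Minimizing a centre-valued norm}
The following proposition is the key step of the paper.

\begin{prop}\label{Prop=Key}
Let $\pi$ be a normal unital representation of $R$ on $K$. Let $V, W \in B(H,K)$ be such that $V^\ast \pi(\,\cdot\,) W \in \cC$. Then there is $W' \in B(H,K)$ such that $V^\ast \pi(\,\cdot\,) W' \in \cC$ and $W'x = \pi(x)W'$ for all $x \in P$.
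\end{prop}

\begin{proof}
Replace $K$ by the closed span of $\pi(R)VH$, and compose $W$ with the projection onto this subspace. Then $X \in B(H,K)$ is determined by the map
\[
\Theta_X := V^\ast \pi(\,\cdot\,)X.
\]
In particular, if $\Theta_X \in \cC$ then (C2) gives $X\rho(a) = \pi(\rho(a))X$ for $a \in A$. For a unitary $u \in P$ write $X^u = \pi(u)Xu^\ast$, so that $\Theta_{X^u}(T) = \Theta_X(Tu)u^\ast$.

\vspace{0.2cm}

\noindent {\it Step 1: the set of competitors.} The set of all $X$ with $\Vert X \Vert \leq \Vert W \Vert$ and $\Theta_X \in \cC$ is convex and $\sigma$-weakly compact. It is invariant under $X \mapsto X^u$ for all unitaries $u \in P$. Apply (A2) to the action of $A$ on $H \oplus K$. It follows that
\[
\cW = \{ X \mid \Vert X \Vert \leq \Vert W \Vert, \ \Theta_X \in \cC, \ Xa = \pi(a)X \text{ for all } a \in A \}
\]
is non-empty. It is convex, $\sigma$-weakly compact and invariant under $X \mapsto X^u$ for $u \in \cG$.

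The set $\cW$ is also stable under \emph{patching}: if $X_1, X_2 \in \cW$ and $q \in Z$ is a projection, then $X_1 q + X_2(1-q) \in \cW$. Indeed, the two summands have orthogonal ranges, which gives the norm bound. The associated map is $\Theta_{X_1}(\,\cdot\,)q + \Theta_{X_2}(\,\cdot\,)(1-q)$. It lies in $\cC$ because $q$ commutes with $\rho(A)$ and with the $U_g$.

\vspace{0.2cm}

\noindent {\it Step 2: the norm.} Let $X \in B(H,K)$ intertwine the actions of $A$ and of $\rho(A)$, and let $t \in \cG$. The operator $e_A \rho(t)^\ast X^\ast X \rho(t) e_A$ on $H_A = L_2(A)$ commutes with $A$ and with $\rho(A)$. So it is an element $c_t(X)$ of $Z_+$, characterized by
\[
\Vert X(\xi t) \Vert^2 = \langle c_t(X)\xi, \xi \rangle, \qquad \xi \in H_A.
\]
For $u \in \cG$ and a projection $q \in Z$ we have
\begin{align}
c_t(X^u) &= u \, c_{u^\ast t}(X) \, u^\ast, \label{Eqn=Translate}\\
c_t(X_1 q + X_2(1-q)) &= q \, c_t(X_1) + (1-q) \, c_t(X_2), \label{Eqn=Patch}\\
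c_t(X_1 + X_2) + c_t(X_1 - X_2) &= 2c_t(X_1) + 2c_t(X_2). \label{Eqn=Parallelogram}
\end{align}
The first identity follows by writing $u^\ast \xi t = (u^\ast \xi u)u^\ast t$, where $u^\ast \xi u \in H_A$. The second follows from orthogonality of the ranges. The third is the parallelogram law. Now take the supremum in the abelian von Neumann algebra $Z$:
\[
\nu(X) = \sup_{t \in \cG} c_t(X) \in Z_+.
\]

\noindent {\it Step 3: a least value.} Fix a faithful normal state $\varphi_A$ on $A$ and put $\xi_0 = \varphi_A^{1/2} \in H_A$. Then
\[
\varphi_A(\nu(X)) = \sup \sum_{j} \Vert X(q_j \xi_0 t_j) \Vert^2,
\]
where the supremum runs over all finite partitions $(q_j)$ of $1$ into projections of $Z$ and all $t_j \in \cG$. So $\varphi_A \circ \nu$ is $\sigma$-weakly lower semi-continuous on $\cW$, and it attains its minimum at some $W' \in \cW$. Put $\nu_0 = \nu(W')$.

Given $X \in \cW$, patch $X$ and $W'$ along the projection on which $\nu(X) < \nu_0$. By \eqref{Eqn=Patch} this gives an element of $\cW$ on which $\nu$ equals $\min(\nu(X), \nu_0)$. Since $\varphi_A$ is faithful, we conclude that
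\begin{equation}\label{Eqn=Least}
\nu_0 \leq \nu(X) \qquad \text{for all } X \in \cW.
\end{equation}
By \eqref{Eqn=Translate} we have $\nu(W'^u) = u\nu_0 u^\ast$. So \eqref{Eqn=Least} gives $\nu_0 \leq u\nu_0 u^\ast$ for every $u \in \cG$. Applying this also to $u^\ast$ yields $\nu(W'^u) = \nu_0$.

\vspace{0.2cm}

\noindent {\it Step 4: invariance.} Fix $u \in \cG$. Put $X = \frac12(W' + W'^u) \in \cW$ and $Y = \frac12(W' - W'^u)$. By \eqref{Eqn=Parallelogram} we have $c_t(X) + c_t(Y) \leq \nu_0$ for all $t$. Hence $\nu(X) \leq \nu_0 - \inf_t c_t(Y)$, and \eqref{Eqn=Least} forces
\begin{equation}\label{Eqn=InfZero}
\inf_{t \in \cG} c_t(Y) = 0 \quad \text{in } Z.
\end{equation}

The map $\Theta_Y$ is half the difference of two members of $\cC$. So it satisfies (C3) and takes values in $\cB$. Let $T \in R$ with $\Vert T \Vert \leq 1$. For $\xi \in H_A$ and $t \in \cG$ we have $\xi t = U_t^\ast \xi$, and therefore
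\[
\Vert \Theta_Y(T)\xi \Vert^2 = \Vert \Theta_Y(\beta_t^{-1}(T))(\xi t) \Vert^2 \leq \Vert V \Vert^2 \langle c_t(Y)\xi, \xi \rangle.
\]
Thus the positive operator $k = e_A \Theta_Y(T)^\ast \Theta_Y(T) e_A$ on $H_A$ satisfies $k \leq \Vert V \Vert^2 c_t(Y)$ for every $t$. It commutes with $\rho(Z)$, which acts as $Z$ on $H_A$.

Let $\varepsilon > 0$. By \eqref{Eqn=InfZero} the projections $q_t = 1_{[0,\varepsilon)}(c_t(Y))$ have supremum $1$. They commute with $k$, and $\Vert k q_t \Vert \leq \varepsilon \Vert V \Vert^2$. Hence $\Vert k \Vert \leq \varepsilon \Vert V \Vert^2$. As $\varepsilon$ is arbitrary, $k = 0$.

So $\Theta_Y(T)$ vanishes on $H_A$ for all $T \in R$. By (C3) it vanishes on every $H_A t$, and hence on $H$. Therefore $Y = 0$, which means that $W'u = \pi(u)W'$. Since $\cG$ generates $P$ and $\pi$ is normal, the proof is complete.
\end{proof}

\begin{cor}\label{Cor=Bimodular}
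$\cC$ contains a self-adjoint $\cB$-bimodular map.
\end{cor}
\begin{proof}
By the factorization theorem for normal completely bounded maps, we can write $\Theta_\cU|_R = V^\ast \pi(\,\cdot\,)W$ with $\pi$ normal and unital. Let $W'$ be given by Proposition \ref{Prop=Key}. Taking adjoints, we have $W'^\ast \pi(\,\cdot\,)V \in \cC$. Apply the proposition to this factorization to replace $V$ by a $P$-modular $V'$. Then $W'^\ast \pi(\,\cdot\,)V' \in \cC$ is $P$-bimodular. By (C2) and normality it is $\cB$-bimodular. Take its self-adjoint part.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem \ref{Thm=WC}]
Let $\Theta$ be as in Corollary \ref{Cor=Bimodular}, and put $Q = \cB' \cap R$. Then $\Theta$ restricts to a normal, self-adjoint, unital, $\rho(Z)$-linear map $f: Q \to \rho(Z)$. Choose a faithful normal state $\tau$ on $\rho(Z)$. Let $\tau \circ f = \psi_+ - \psi_-$ be the Jordan decomposition, and let $e \in Q$ be the support of $\psi_+$. Put
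\[
f_+(x) = f(exe), \qquad f_-(x) = -f((1-e)x(1-e)).
\]
For $h \in \rho(Z)$ we have $\tau(hf_\pm(x)) = \psi_\pm(hx)$, and $h$ is central in $Q$. It follows that $f_\pm$ are positive, that $f = f_+ - f_-$, and that $f_+$ is faithful on $eQe$.

Consequently, for any other faithful normal state $\tau'$, the Jordan decomposition of $\tau' \circ f$ is $\tau' \circ f_+ - \tau' \circ f_-$, and its positive part again has support $e$. So $e$ does not depend on $\tau$. Since $f$ is equivariant, $e$ is $\beta$-invariant. So is $h_0 = f_+(1) = 1 + f_-(1) \geq 1$. Define
\[
\cE(T) = h_0^{-1} \Theta(eTe), \qquad T \in R.
\]
This map is normal, unital, $\cB$-bimodular and equivariant.

We check that $\cE$ is completely positive. The type I algebra $\cB$ is a direct sum of algebras $Z_n \ovt B(K_n)$ with $Z_n$ abelian, and its centre is central in $R$. Splitting off the factors $B(K_n)$ shows that $R$ is generated by $\cB$ and $Q$. So the span of $\cB Q$ is a $\sigma$-weakly dense $\ast$-subalgebra of $R$. For finitely many elements $T_i = \sum_k b_{ik}x_k$ with $b_{ik} \in \cB$ and $x_k \in Q$, we have
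\[
\cE(T_i^\ast T_j) = \sum_{k,l} b_{ik}^\ast \, h_0^{-1} f_+(x_k^\ast x_l) \, b_{jl}.
\]
This is a positive matrix in $i,j$, because the positive map $f_+$ has abelian range and is thus completely positive. By Kaplansky's theorem $\cE$ is completely positive on $R$.

So $\cE$ is an equivariant normal conditional expectation of $R$ onto $\cB$. We extend it to $\cN_\cU$ by $T \mapsto \cE(pTp)$.
\end{proof}

\section{Injectivity at infinity implies stable strong solidity}\label{Sect=Solid}

We first turn Theorem \ref{Thm=WC} into a map that lives at infinity.

\begin{prop}\label{Prop=Boundary}
Let $A \subseteq P$ be as in Section \ref{Sect=WC}, with $A$ diffuse. Let $P \subseteq \cB$ act on $L_2(\cB)$ from the left. There is a ucp map $\Xi: B(L_2(P)) \to B(L_2(\cB))$ such that:
\begin{enumerate}
\item $\Xi$ lives at infinity, and $\Xi(x) = x$ for $x \in P$;
\item if $\Xi([T,y]) = 0$ for all $y \in P'$, then $\Xi(T) \in P$.
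\end{enumerate}
\end{prop}
\begin{proof}
Let $s \leq p$ be the support of the conditional expectation $\cE: R \to \cB$. It commutes with $\cB$, and $T \mapsto \cE(T)s$ is a faithful normal conditional expectation of $s\cN_\cU s$ onto $\cB s \simeq \cB$. The standard form of a corner is the corresponding corner of the standard form \cite[Lemma 2.6]{Haa}. By Section \ref{Sect=Ultra} we therefore obtain an isometry
\[
I: L_2(\cB) \to (L_2(P) \otimes L_2(A^{\op}))_\cU, \qquad \psi^{1/2} \mapsto (\psi \circ \cE)^{1/2}.
\]
It intertwines the conjugations, and $dI = Im(d)$ for $d \in P \odot A^{\op}$.

Let $U_g^{\cB}$ be the canonical implementation of $\Ad U_g|_\cB$, and let $U_g^A$ be that of $(\Ad g)^{\op}$ on $L_2(A^{\op})$. Equivariance of $\cE$ gives $(1 \otimes U_g^A)_\cU I = I U_g^\cB$. Define
\[
\Xi(T) = I^\ast (T \otimes 1)_\cU I, \qquad T \in B(L_2(P)).
\]
Write $J_\cB$ for the conjugation of $L_2(\cB)$. The intertwining relations for $I$ give, for $x_1, x_2 \in P$:
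\begin{itemize}
\item[(a)] $\Xi(x_1 T x_2) = x_1 \Xi(T) x_2$;
\item[(b)] $\Xi(Jx_1J \, T \, Jx_2J) = J_\cB x_1 J_\cB \, \Xi(T) \, J_\cB x_2 J_\cB$;
\item[(c)] $\Xi(T)$ commutes with $\rho(A)$, with $J_\cB \rho(A) J_\cB$ and with every $U_g^\cB$.
\end{itemize}
For (c), note that the corresponding operators on the ultrapower act on the second tensor leg. By (a) and (b), $\Xi$ fixes $P$ and is normal on $P'$.

We show that $\Xi$ kills the compact operators. Take a faithful normal state $\varphi_A$ on $A$ with a Haar unitary $v$ in its centralizer. Let $\psi \in \cB_\ast$ be the vector state of $\xi = (\varphi_A \circ E)^{1/2} \in H$, and put $\zeta = \psi^{1/2} \in L_2(\cB)$. The unitary $v\rho(v)^\ast \in \cB$ fixes $\xi$. So $\psi(v\rho(v)^\ast) = 1$, and hence $v\zeta = \rho(v)\zeta$. By (a) and (c), the state $\omega(T) = \langle \Xi(T)\zeta, \zeta \rangle$ satisfies $\omega(v^\ast T v) = \omega(T)$. If $k$ is the rank one projection onto a unit vector $\eta$, then
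\[
\omega(k)^2 \leq \Big\Vert \frac1n \sum_{j=1}^n v^j k v^{-j} \Big\Vert_{\cS_2}^2 = \frac{1}{n^2} \sum_{j,l=1}^n |\langle v^{j-l}\eta, \eta \rangle|^2 \to 0.
\]
Thus $\zeta$ lies in the common kernel of the operators $\Xi(k)$ with $k$ compact. By (a), (b) and (c) this kernel is invariant under $\cB$ and $J_\cB \cB J_\cB$. Its projection $z$ therefore belongs to the centre $\rho(Z)$ of $\cB$, and $\psi(z) = 1$. As $\xi$ is separating for $P'$, we get $z = 1$. This proves (1).

Let $T$ be as in (2). By (b) and (c), $\Xi(T)$ commutes with $J_\cB P J_\cB$ and with $J_\cB \rho(A) J_\cB$. So $\Xi(T)$ is an element $b$ of $\cB$. By (c) again, $U_g b U_g^\ast = b$ for all $g \in \cG$. The $U_g$ generate the commutant of $P$ on $H$, so $b \in P$.
\end{proof}

\begin{thm}\label{Thm=Main}
If $M$ is injective at infinity and has the W$^\ast$-CBAP, then $M$ is stably strongly solid.
\end{thm}
\begin{proof}
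Let $A \subseteq M$ be diffuse and amenable, with expectation, and put $N = \sNor_M(A)''$. By Lemma \ref{Lem=Solid} and (A2), the algebra $A \vee (A' \cap M)$ is amenable. Put
\[
\wM = M \ovt B(\ell_2), \qquad \wA = (A \vee (A' \cap M)) \ovt B(\ell_2), \qquad P = \Nor_{\wM}(\wA)''.
\]
Then $\wA' \cap \wM \subseteq \wA$. A unitary normalizing $A \ovt B(\ell_2)$ also normalizes its relative commutant, and hence normalizes $\wA$. So $N \ovt B(\ell_2) \subseteq P$ by \eqref{Eqn=Stable}.

Choose a faithful normal product state on $\wM$ whose modular group preserves $A \otimes 1$. This group then preserves $\wA$, $P$ and $N \otimes 1$, so all of these are with expectation. In particular $P$ has the W$^\ast$-CBAP. Also $\wA$ is diffuse, since it contains $A \otimes 1$ with expectation. So Proposition \ref{Prop=Boundary} applies to $\wA \subseteq P$ and gives a map $\Xi$.

Let $E_P$ be the expectation onto $P$, and $e_P: L_2(\wM) \to L_2(P)$ the associated coisometry. The map $\widetilde{\Xi}(X) = \Xi(e_P X e_P^\ast)$ lives at infinity for $\wM$ and equals $E_P$ on $\wM$. For $X \in \sS(\wM)$ and $y \in P$ we have
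\[
\Xi([e_P X e_P^\ast, JyJ]) = \widetilde{\Xi}([X, JyJ]) = 0.
\]
Hence $\widetilde{\Xi}(\sS(\wM)) \subseteq P$. By Lemma \ref{Lem=Amplify}, the map $T \mapsto \widetilde{\Xi}(T \otimes 1)$ lives at infinity for $M$ and sends $\sS(M)$ into $P$.

Lemma \ref{Lem=Extend} now gives a ucp map $B(L_2(M)) \to P$ that sends each $x \in N$ to $x \otimes 1$. Composing it with the expectation onto $N \otimes 1$ shows that $N$ is injective.
\end{proof}

Theorem \ref{Thm=IntroBiexact} follows from Theorem \ref{Thm=Main} and Lemma \ref{Lem=Biexact}.

\section{Quantum Markov semi-groups, square functions and the Akemann--Ostrand property}\label{Sect=QMS}

We use the notation of Section \ref{Sect=PrelimQMS}. The two actions of $M$ on $H_\nabla$ are denoted by $\lambda_\nabla$ and $\rho_\nabla$.

\subsection{Coarseness of the gradient bimodule}
The next lemma is due to Caspers \cite[Proposition 4.3]{Cas1}. We include a proof because the modular operator needs some care outside the Kac case.

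\begin{lem}\label{Lem=Coarse}
An immediately gradient-$\cS_2$ QMS of central multipliers is gradient coarse.
\end{lem}
\begin{proof}
The vectors $a \otimes \Omega$, with $a \in \cA$ an eigenvector of $\sigma$, generate $H_\nabla$ as a bimodule. So it suffices to show that the vector functional of each of them is continuous on $M \otimes_{\min} M^{\op}$.

Fix such an $a$. Compressing $\lambda_\nabla$ by the right modular operator $\xi \mapsto a \otimes \xi$ gives a normal completely positive map $\psi_a: M \to M$. By \eqref{Eqn=Coefficient} it equals $-\frac12 \Psi^{a^\ast,a}$ on $\cA$, so it commutes with $\sigma$. The functionals
\[
\omega_t(x \otimes y^{\op}) = \langle \Phi_t(\psi_a(x))\Omega y, \Omega \rangle
\]
are positive on $M \odot M^{\op}$, and they take the same value at $1$. As $t \to 0$ they converge pointwise to the vector functional of $a \otimes \Omega$. It therefore suffices to prove that $\omega_t$ is continuous for each $t>0$.

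The operator $T: x\Omega \mapsto \Phi_t(\psi_a(x))\Omega$ is Hilbert--Schmidt and commutes with the modular operator $D$ of $\varphi$. Take an orthonormal basis $(e_k)$ with $De_k = \mu_k e_k$, and put $f_k = Te_k$. Then $Df_k = \mu_k f_k$ and $\sum_k \Vert f_k \Vert^2 < \infty$. We have
\[
\omega_t(x \otimes y^{\op}) = \sum_k \langle x\Omega, e_k \rangle \langle f_k, \Omega y^\ast \rangle.
\]
Using $Jx^\ast\Omega = D^{1/2}x\Omega$, the $k$-th term can be written in two ways:
\[
\mu_k^{1/2} \langle x\Omega \otimes \Omega y, \, e_k \otimes Jf_k \rangle = \mu_k^{-1/2} \langle x(Je_k) \otimes f_k y, \, \Omega \otimes \Omega \rangle.
\]
Use the first expression if $\mu_k \leq 1$ and the second if $\mu_k > 1$. The sums $\sum_{\mu_k \leq 1} \mu_k^{1/2} e_k \otimes Jf_k$ and $\sum_{\mu_k > 1} \mu_k^{-1/2} Je_k \otimes f_k$ converge in norm. So $\omega_t$ is a sum of two coefficients of the coarse bimodule.
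\end{proof}

\subsection{The square function}

\begin{lem}\label{Lem=Carre}
For $x, y \in \cA$ and $\xi, \eta \in \cA\Omega$,
\[
\begin{split}
2\langle \lambda_\nabla(x) \partial\xi, \partial\eta \rangle &= \langle x\Delta\xi, \eta \rangle + \langle x\xi, \Delta\eta \rangle - \langle \Delta(x)\xi, \eta \rangle, \\
2\langle \rho_\nabla(y) \partial\xi, \partial\eta \rangle &= \langle \rho(y)\Delta\xi, \eta \rangle + \langle \rho(y)\xi, \Delta\eta \rangle - \langle \rho(\Delta(y))\xi, \eta \rangle.
\end{split}
\]
\end{lem}
\begin{proof}
Let $\xi = a\Omega$ and $\eta = b\Omega$. By \eqref{Eqn=Coefficient} and \eqref{Eqn=Symmetric}, the first left side is
\[
-\varphi(\Psi^{b^\ast,a}(x)) = \varphi(b^\ast x\Delta(a)) + \varphi(\Delta(b)^\ast xa) - \varphi(b^\ast \Delta(x)a).
\]
With $y' = \sigma_{-i/2}(y)$, the second left side is
\[
2\varphi(\Gamma(a,b)y') = \varphi(b^\ast \Delta(a)y') + \varphi(\Delta(b)^\ast ay') - \varphi(b^\ast a\Delta(y')).
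\]
It remains to note that $\Delta(y') = \sigma_{-i/2}(\Delta(y))$.
\end{proof}

Assume from now on that the QMS is immediately $L_2$-compact, and put $L = 1 + \Delta$. Define
\[
S: L_2(\bG) \to L_2(\mathbb{R}_+; H_\nabla), \qquad (S\xi)(t) = \sqrt{2} \, \partial(e^{-tL}\xi), \qquad \xi \in \cA\Omega.
\]
Since $\Vert \partial\xi \Vert^2 = \langle \Delta\xi, \xi \rangle$, the map $S$ extends to a contraction with $S^\ast S = 1 - L^{-1}$. Operators on $H_\nabla$ act pointwise on $L_2(\mathbb{R}_+; H_\nabla)$. The formula
\[
k(T) = \int_0^\infty e^{-tL} T e^{-tL} \, dt
\]
defines a normal map on $B(L_2(\bG))$. Its values are compact, since the integral converges in norm and the integrand is compact for $t>0$.

\begin{lem}\label{Lem=Square}
For $x, y \in \cA$,
\begin{equation}\label{Eqn=Square}
\begin{split}
S^\ast \lambda_\nabla(x) S &= x - k(2x + \Delta(x)), \\
S^\ast \rho_\nabla(y) S &= \rho(y) - k(\rho(2y + \Delta(y))).
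\end{split}
\end{equation}
Moreover, $S\rho(y) - \rho_\nabla(y)S$ is compact.
\end{lem}
\begin{proof}
For $\xi, \eta \in \cA\Omega$ put $\xi_t = e^{-tL}\xi$ and $\eta_t = e^{-tL}\eta$. By Lemma \ref{Lem=Carre},
\[
-\frac{d}{dt}\langle x\xi_t, \eta_t \rangle = 2\langle \lambda_\nabla(x)\partial\xi_t, \partial\eta_t \rangle + \langle (2x + \Delta(x))\xi_t, \eta_t \rangle.
\]
Integrating over $\mathbb{R}_+$ gives the first identity. The second is proved in the same way.

Put $X = S\rho(y) - \rho_\nabla(y)S$. Expand $X^\ast X$ and apply the second identity to $1$, $y$, $y^\ast$ and $yy^\ast$. Modulo compact operators the four terms cancel. So $X^\ast X$ is compact, and hence so is $X$.
\end{proof}

\begin{prop}\label{Prop=QMS}
If $\bG$ has an immediately $L_2$-compact, gradient coarse QMS of central multipliers, then $M = L_\infty(\bG)$ is injective at infinity.
\end{prop}
\begin{proof}
By Arveson's theorem, the representation of $M \otimes_{\min} M^{\op}$ on $H_\nabla$ extends to a ucp map on $B(L_2(\bG)) \otimes_{\min} M^{\op}$. Its multiplicative domain contains $1 \otimes M^{\op}$. Restricting to the first leg gives a ucp map
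\[
\kappa: B(L_2(\bG)) \to \rho_\nabla(M)', \qquad \kappa|_M = \lambda_\nabla.
\]
For $\varepsilon > 0$ let $r_\varepsilon = \int_0^\infty e^{-t}\Phi_{\varepsilon t} \, dt$. This is a normal ucp map on $M$, and it equals $(1 + \varepsilon\Delta)^{-1}$ on $\cA$. Extend it to a ucp map $\widetilde{r}_\varepsilon$ on $B(L_2(\bG))$, and define the ucp map
\[
\theta_\varepsilon(T) = S^\ast \kappa(\widetilde{r}_\varepsilon(T)) S + \langle T\Omega, \Omega \rangle L^{-1}.
\]
By the last statement of Lemma \ref{Lem=Square}, $[\theta_\varepsilon(T), \rho(y)]$ is compact for all $y \in \cA$. So $\theta_\varepsilon$ takes values in $\sS(M)$.

For $x \in \cA$, \eqref{Eqn=Square} gives
\[
S^\ast \lambda_\nabla(r_\varepsilon(x)) S = r_\varepsilon(x) - k\big(2r_\varepsilon(x) + \varepsilon^{-1}(x - r_\varepsilon(x))\big).
\]
Both sides are normal in $x$, so this identity holds for all $x \in M$. Hence $\theta_\varepsilon(x) - r_\varepsilon(x)$ is compact for \emph{every} $x \in M$. If $\omega$ lives at infinity, then $\omega(\theta_\varepsilon(x)) = \omega(r_\varepsilon(x)) \to \omega(x)$ as $\varepsilon \to 0$.
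\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=IntroQG}]
Combine Proposition \ref{Prop=QMS} with Theorem \ref{Thm=Main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=IntroAO}]
As $C_r(\bG)$ is locally reflexive, AO$^+$ \cite{Iso15} holds once we find a ucp map $\theta$ on $C_r(\bG) \otimes_{\min} C_r(\bG)^{\op}$ such that $\theta(x \otimes y^{\op}) - x\rho(y)$ is always compact. Since the QMS is gradient coarse, we may put
\[
\theta(x \otimes y^{\op}) = S^\ast \lambda_\nabla(x)\rho_\nabla(y) S + \varphi(x)\varphi(y)L^{-1}.
\]
Lemma \ref{Lem=Square} gives compactness for $x, y \in \cA$. The general case follows by norm density.
\end{proof}

\section{Applications to strong solidity: hyperbolic groups, free wreath products and free products}\label{Sect=Examples}

We begin with the common generalization of the two results of Caspers quoted in the introduction. We refer to \cite[Definition 2.2]{Cas2} for approximate linearity with almost commuting intertwiners. That definition presupposes that $\bG$ is multiplicity free.

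\begin{cor}\label{Cor=Caspers}
Let $\bG$ have an immediately $L_2$-compact QMS of central multipliers that is approximately linear with almost commuting intertwiners. If $L_\infty(\bG)$ has the W$^\ast$-CBAP, then it is stably strongly solid.
\end{cor}
\begin{proof}
By \cite[Theorem 3.3]{Cas2} the QMS is immediately gradient-$\cS_2$. Apply Lemma \ref{Lem=Coarse} and Theorem \ref{Thm=IntroQG}.
\end{proof}

It is not known in general whether free products preserve the W$^\ast$-CBAP when the constant exceeds $1$. We therefore verify it directly for the quantum groups in Theorem \ref{Thm=IntroExample} (3).

\begin{prop}\label{Prop=Free}
Let $\Gamma$ be a hyperbolic group, $p$ a prime and $q = p^{-1/2}$. Then $L_\infty(\widehat{\Gamma} \ast SU_q(2)) = \mathcal{L}(\Gamma) \ast L_\infty(SU_q(2))$ has the W$^\ast$-CBAP.
\end{prop}
\begin{proof}
Let $K = \mathbb{Z}_p$ be the $p$-adic integers. Put $G_1 = \Gamma \times K$ and $G_2 = \mathbb{Q}_p \rtimes \mathbb{Z}$, where $\mathbb{Z}$ acts by powers of $p$. The amalgam $G = G_1 \ast_K G_2$ is a locally compact group with compact open subgroup $K$. Normalize the Haar measure so that $K$ has mass $1$, and put
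\[
e = \int_K \lambda(k) \, dk, \qquad N = e\mathcal{L}(G)e, \qquad N_i = e\mathcal{L}(G_i)e.
\]
The Plancherel weight restricts to a faithful normal state $\varphi$ on $N$ with $\varphi(e\lambda(g)e) = 1_K(g)$. Its modular group preserves $N_1$ and $N_2$. By the normal form theorem, an alternating product of elements of $G_1 \setminus K$ and $G_2 \setminus K$ is not in $K$. So $N_1$ and $N_2$ are free, and $N_1 \ast N_2 \subseteq N$ is with expectation.

Clearly $N_1 = \mathcal{L}(\Gamma)$, with its trace. The Fourier transform identifies $\mathcal{L}(G_2)$ with $L_\infty(\mathbb{Q}_p) \rtimes \mathbb{Z}$, and $e$ with the indicator function of $\mathbb{Z}_p$. Up to a null set, $\mathbb{Z}_p$ is the disjoint union of the translates $p^n\mathbb{Z}_p^\times$, $n \geq 0$, of the fundamental domain $\mathbb{Z}_p^\times$. Hence $N_2 \simeq B(\ell_2) \ovt L_\infty(\mathbb{Z}_p^\times)$. Here $\varphi$ is the product of a diffuse probability measure and the state with eigenvalues $(1-p^{-1})p^{-n}$, $n \geq 0$. For $q^2 = p^{-1}$ this is $L_\infty(SU_q(2))$ with its Haar state \cite{Wor}. It thus suffices to show that $N$ has the W$^\ast$-CBAP.

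The set $G_1/K$ is the vertex set of a Cayley graph of $\Gamma$. The set $G_2/K$ is the vertex set of the $(p+1)$-regular tree of balls in $\mathbb{Q}_p$. The $G$-translates of these two graphs make $G/K$ into a graph of bounded degree, with metric $d$. The pieces are glued at single vertices following the Bass--Serre tree, so this graph is hyperbolic.

By \cite[Theorem 1]{Oz08} there are finitely supported functions $f_n$ on $\mathbb{N}_{\geq 0}$, tending to $1$ pointwise, such that the kernels $f_n \circ d$ have uniformly bounded Schur multiplier norms. By \cite{BF} the $K$-bi-invariant functions $F_n(g) = f_n(d(K,gK))$ define normal multipliers of $\mathcal{L}(G)$ with uniformly bounded cb-norms. These multipliers send $e\lambda(g)e$ to $F_n(g)e\lambda(g)e$. They have finite rank on $N$, because $F_n$ is supported on finitely many double cosets. Their preadjoints converge to the identity on the functionals $\varphi(e\lambda(g)e \, \cdot \,)$, which span a dense subspace of $N_\ast$. So they converge to $\id_N$ pointwise $\sigma$-weakly.
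\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=IntroExample}]
(1) The algebra $\mathcal{L}(\Gamma)$ is biexact \cite{DP} and has the W$^\ast$-CBAP \cite{CH}, so Theorem \ref{Thm=IntroBiexact} applies. Hyperbolic groups are bi-exact \cite{Oz04} and weakly amenable \cite{Oz08}.

(2) By \cite[Theorem 5.1]{Cas2} the assumptions on the QMS pass from $\bG$ to $\bG \wr_\ast S_N^+$. Apply Corollary \ref{Cor=Caspers}.

(3) By \cite{DP}, amenable von Neumann algebras are biexact, and biexactness is stable under free products with respect to faithful normal states. Apply Proposition \ref{Prop=Free} and Theorem \ref{Thm=IntroBiexact}.
\end{proof}

Finally, let $\Gamma$ in (3) be a cocompact lattice in $Sp(n,1)$, $n \geq 2$. By \cite[Theorem 3.4]{Ued} the free product is a factor of type III$_{1/p}$. It contains $\mathcal{L}(\Gamma)$ with expectation, so its Cowling--Haagerup constant is at least $2n-1$ \cite{CH}. Since $\Gamma$ is infinite and has property (T), the factor also fails the Haagerup property. It therefore has neither a trace, nor the W$^\ast$-CCAP, nor an immediately $L_2$-compact QMS. So none of the strong solidity theorems quoted in the introduction applies to it.

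\end{document}
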